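\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\seg}{\chi_{\mathrm{seg}}}

\title{Coloring Segments and Curves with Few Crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that for every fixed $m\ge 2$, the number of colors needed in the
worst case to color $n$ segments in the plane, so that every downward ray
meeting at least $m$ of them meets two different colors, is
$\Theta(\alpha(n))$, where $\alpha$ is the inverse Ackermann function. In
particular, dual-$ABABA$-free hypergraphs have unbounded chromatic number,
however large their hyperedges are. This answers a question of Keszegh and
P\'alv\"olgyi. We also show that for curves that cross pairwise at most
$s\ge3$ times, the number of colors is $(\lambda_s(n)/n)^{1-o(1)}$, where
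$\lambda_s(n)$ is the maximum length of a Davenport--Schinzel sequence. A
corollary of our first result is that slightly rotated homothets of a convex
polygon may need arbitrarily many colors, although four colors suffice when
no rotation is allowed.
\end{abstract}

\section{Introduction}

The subject of this paper is the following problem. Given a finite set of
curves in the plane, color them with few colors so that any point that lies
above many curves lies above two curves of different colors.

We begin with some definitions. A \emph{hypergraph} consists of a finite set
of vertices and a family of its subsets, called hyperedges. For $m\ge 2$, a
coloring of the vertices is \emph{$m$-proper} if no hyperedge of size at
least $m$ is monochromatic. A sequence of hyperedges \emph{alternates} for
two vertices $a,b$ if its odd members contain $a$ but not $b$, and its even
members contain $b$ but not $a$. We call a hypergraph \emph{$s$-crossing} if
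its hyperedges can be ordered so that no subsequence of length $s+2$
alternates for any two vertices. These are the dual-$(AB)^{t/2}$-free
hypergraphs of \cite{KP24}, with $t=s+2$. For $s=1,2,3$ they are called
dual-$ABA$-free, dual-$ABAB$-free and dual-$ABABA$-free.

The \emph{ray} of a point is the closed vertical half-line going down from
it. A finite set of curves defines a hypergraph whose vertices are the
curves, and in which the curves that meet a ray form a hyperedge. We study
two functions.
\begin{enumerate}
\item $\chi_s(n,m)$ is the least number of colors that suffices for an
$m$-proper coloring of every $s$-crossing hypergraph with at most $n$
vertices.
\item $\seg(n,m)$ is the least number of colors that suffices for an
$m$-proper coloring of every hypergraph defined by at most $n$ non-vertical
segments.
\end{enumerate}

Graphs of continuous functions on $\mathbb R$, any two of which meet at most
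$s$ times, define an $s$-crossing hypergraph, as one sees by ordering the
rays from left to right. Conversely, all hyperedges of an $s$-crossing
hypergraph can be realized by such curves. Go through the hyperedges in
order, and for each of them move its curves to the bottom, keeping the order
among the moved curves and among the others. If the initial order is
lexicographic, two curves do not cross at the first hyperedge that separates
them, and so they cross at most $s$ times.

Segments define $3$-crossing hypergraphs. Indeed, within the common
$x$-range of two segments the lower one changes at most once, and on either
side of this range only one of them is present. Hence
$\seg(n,m)\le\chi_3(n,m)$.

A basic question about a family of geometric hypergraphs is whether, for
some $m$, all its members have $m$-proper colorings with a bounded number of
colors. The least such number is denoted by $\chi_{\rm big}$ (in older
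papers, by $\chi_m$). It equals $2$ in the cover-decomposable case; see the
survey \cite{survey}. It is infinite, for instance, when axis-parallel
rectangles are colored with respect to points \cite{PT10}, and for the
(primal) $ABABA$-free hypergraphs \cite{AKP20}. For $s$-crossing
hypergraphs, it is $2$ when $s=1$ \cite{KP19}, and Keszegh and P\'alv\"olgyi
\cite{KP24} showed that it is $3$ or $4$ when $s=2$. In
\cite[Section~4]{KP24} they asked whether it is finite for $s=3$ and for
larger $s$. To our knowledge, this has remained open for every $s\ge3$.

\paragraph{Connection to Davenport--Schinzel Sequences}
An \emph{alternation} in a sequence of symbols is a subsequence
$abab\cdots$ with $a\ne b$. Let $\lambda_s(n)$ be the maximum length of a
sequence over $n$ symbols with no two equal consecutive terms and no
alternation of length $s+2$. This function bounds the complexity of the
lower envelope of $n$ curves that cross pairwise at most $s$ times
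\cite{SA95}. Put
\[
\beta_s(n)=\max_{1\le n'\le n}\lambda_s(n')/n'.
\]
Let $A_1(x)=2x$, and for $i\ge2$ let $A_i(0)=1$ and
$A_i(x)=A_{i-1}(A_i(x-1))$. The inverse Ackermann function is
$\alpha(n)=\min\{i: A_i(3)\ge n\}$. Hart and Sharir \cite{HS86} proved that
$\lambda_3(n)=\Theta(n\alpha(n))$. We use the sharper form
$\lambda_3(n)=2n\alpha(n)+O(n)$, see \cite{Pet15}, and Szemer\'edi's bound
\cite{Sze74} that $\lambda_s(n)=O(n\log^* n)$ for fixed $s$.

Smorodinsky \cite{Smo07} showed that regions with low union complexity have
$2$-proper colorings with few colors. His argument gives
$\chi_s(n,2)=O(\beta_s(n))$. One might hope to do much better by ignoring
the small hyperedges.

\paragraph{Our results}
We show that ignoring them gains almost nothing. For every fixed $m\ge2$ we
prove that
\[
\seg(n,m)=\Theta(\alpha(n))\qquad\text{and}\qquad
\chi_3(n,m)=\Theta(\alpha(n)).
\]
The parameter $m$ affects our lower bound only through an additive term.
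Thus $\chi_{\rm big}$ is infinite for every $s\ge3$, which answers the
question of \cite{KP24} in the negative. For general $s$ we prove that
$\chi_s(n,m)=\Omega(\beta/\log^*\beta)$, where $\beta=\beta_s(n)$. The proof
is a reduction that starts from an arbitrary long Davenport--Schinzel
sequence, so it does not require knowing the exact order of $\lambda_s(n)$.

\paragraph{An Application to Rotated Polygons}
Cardinal and Korman \cite{CK13} proved that any finite family of homothets
of a planar convex body can be $4$-colored so that every point covered at
least twice is covered by two colors. Our construction shows that for
polygons nothing of this survives arbitrarily small rotations. No constant
number of colors suffices, even if we only consider points covered at least
$m$ times.

\section{Coloring Segments with Respect to Rays}

This section contains our main result.

\begin{theorem}\label{thm-seg}
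For all $m\ge2$ and $n\ge1$,
\[
\alpha(n)-\alpha(3^m)-1\ \le\ \seg(n,m)\ \le\ \chi_3(n,m)\ \le\
8\alpha(n)+O(1).
\]
\end{theorem}

The lower bound comes first. Its double recursion is that of Hart and Sharir
\cite{HS86}, which Wiernik and Sharir \cite{WS88} realized by segments. We
use fans and flattened copies as in Shor's version of their construction
(see \cite[Section~7.2]{Mat02}). In each step we arrange the copies along a
tree, so that we can apply the path-or-siblings argument of Pach, Tardos and
T\'oth \cite{PTT09}. The inductive statement, which forces the colors of one
of the fans, is in the spirit of Burling's construction as presented in
\cite{PKK14}.

Fix $m\ge2$. A \emph{configuration} is a finite set of non-vertical segments
together with a finite set of \emph{marked points} with distinct
$x$-coordinates. Each marked point is either an \emph{apex} or a
\emph{witness}, and we require the following.
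\begin{itemize}
\item[(C1)] The left endpoint of every segment is an apex. The ray of an
apex meets only the segments that start at this apex. They form its
\emph{fan}, which may be empty.
\item[(C2)] A witness lies on no segment. Its ray meets exactly $m$
segments and contains no endpoint of a segment.
\end{itemize}
A coloring of the segments is \emph{good} if the ray of every witness meets
two colors. A list of slopes $\sigma_1<\dots<\sigma_j$ is \emph{$K$-spread}
if $\sigma_{i+1}-\sigma_1>K(\sigma_i-\sigma_1)$ for all $1\le i<j$. A
configuration is $K$-spread if the slopes in each fan are distinct and form
a $K$-spread list. All these notions are preserved by the maps
\[
(x,y)\mapsto(\kappa x+b,\ \kappa' y+b'x+b''),\qquad \kappa,\kappa'>0 .
\]
The image of a configuration under such a map is called a \emph{copy}.

The following lemma describes the gadget that will replace each apex in the
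recursion. We regard the words of length at most $m$ over $\{1,\dots,f\}$ as
a rooted tree, in which the children of $w$ are $w1,\dots,wf$.

\begin{lemma}\label{lem-gadget}
Let $K\ge1$, let $S$ be a $K$-spread configuration with $f\ge1$ apexes, and
put $N=f+f^2+\dots+f^m$. There is $K^*\ge1$ such that for every $K^*$-spread
list of $N$ slopes one can place
\begin{itemize}
\item a copy $S_w$ of $S$ for every word $w$ with $0\le|w|<m$,
\item a rightward half-line $r_v$ for every word $v$ with $1\le|v|\le m$,
where $r_{w1},\dots,r_{wf}$ start at the $f$ different apexes of $S_w$ and
each of the given slopes is used once, and
\item a new witness $q_\ell$ for every word $\ell$ of length $m$, whose ray
meets precisely the half-lines $r_v$ for which $v$ is a nonempty prefix of
$\ell$,
\end{itemize}
so that together they form a $K$-spread configuration (with the half-lines
counted as segments).
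\end{lemma}

\begin{proof}
We may assume that $S$, including its marked points, lies in the open unit
square. Let $a_1>\dots>a_f$ be the $x$-coordinates of its apexes. Choose
$\rho>0$ smaller than $a_f$ and smaller than every gap between the
$x$-coordinates of marked points. Define
\[
x_\emptyset=1,\qquad x_{wi}=x_w-\rho^{|w|}(1-a_i),\qquad
I_w=(x_w-\rho^{|w|},\,x_w).
\]
For a small $\delta>0$, let $S_w$ be the copy obtained by scaling and
translating the unit square onto
$I_w\times(-(|w|+1)\delta,\,-|w|\delta)$. Its $i$-th apex is a point
$(x_{wi},y_{wi})$ with $-m\delta<y_{wi}<0$.

By the choice of $\rho$, the intervals $I_{w1},\dots,I_{wf}$ are disjoint
subintervals of $I_w$, ordered from right to left, and none contains the
$x$-coordinate of a marked point of $S_w$. So these $x$-coordinates lie
outside $I_u$ whenever $u\ne w$ and $|u|\ge|w|$. If $|u|<|w|$, then $S_u$
lies higher than $S_w$. Hence the ray of a marked point of one copy misses
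all other copies. Moreover, the marked points of all the copies have
distinct $x$-coordinates, which do not depend on $\delta$. Let
$\gamma\in(0,1]$ be a lower bound on the gaps between them, and put
$K^*=16/\gamma$. Fix $\delta$ so small that $m\delta\le\gamma/4$ and all
slopes in the copies have absolute value less than $1/(2K+1)$.

List the nonempty words in postorder: the subtrees of $w1,\dots,wf$ come one
after the other, followed by $w$. Assign the given slopes to the words in
decreasing order. Let $\sigma_v$ be the slope of $v$, and let $\sigma$ be
the smallest slope. Put $\tau_v=\eta(\sigma_v-\sigma)$, where $\eta>0$ is so
small that all $\tau_v\le\gamma/8$. Let $r_v$ start at $(x_v,y_v)$ with
slope $1+\tau_v$. At the end we apply the map
$(x,y)\mapsto(x,\ \sigma x+(y-x)/\eta)$, which gives $r_v$ the slope
$\sigma_v$.

The half-line $r_v$ is above the $x$-axis for $x\ge x_v+\gamma$. Therefore
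it misses the rays of all marked points of the copies, except that of its
own apex. Its slope is at least $1$, while the other slopes in its fan have
absolute value less than $1/(2K+1)$. So the enlarged fan is $K$-spread.

It remains to place the new witnesses. Let $|\ell|=m$. The parent of $\ell$
is a nonempty word listed after $\ell$, so $\tau_\ell>0$. Put
\[
X_\ell=\frac{\gamma}{4\tau_\ell}\ge2,\qquad
q_\ell=\Bigl(X_\ell,\ X_\ell-x_\ell+\frac\gamma2\Bigr).
\]
These points have distinct $x$-coordinates and lie to the right of all
copies. At $x=X_\ell$, the height of $r_v$ minus the height of $q_\ell$ is
\[
h_v=(x_\ell-x_v)+\tau_v(X_\ell-x_v)+y_v-\gamma/2 .
\]
There are three cases.
\begin{itemize}
\item $v$ is a prefix of $\ell$. Then $x_v\ge x_\ell$ and
$\tau_v\le\tau_\ell$, so $h_v\le\gamma/4-\gamma/2<0$.
\item $v$ has the larger letter at the first position where the two words
differ. Then $x_v\le x_\ell-\gamma$, so
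$h_v\ge\gamma-\gamma/4-\gamma/2>0$.
\item $v$ has the smaller letter at that position. Then $v$ is listed before
$\ell$, so $\tau_v>K^*\tau_\ell$. Hence
$\tau_v(X_\ell-x_v)\ge K^*\tau_\ell X_\ell/2=2$, and
$h_v\ge-1+2-3\gamma/4>0$.
\end{itemize}
Thus $q_\ell$ is a witness with the required property.
\end{proof}

Define $F(0,j)=F(k,0)=1$, and for $k,j\ge1$ define
\begin{equation}\label{eq-F}
F(k,j)=N\cdot F(k-1,N),\quad\text{where } N=f+f^2+\dots+f^m
\text{ and } f=F(k,j-1).
\end{equation}
A set of segments \emph{avoids} a set $C$ of colors if none of its members
has a color in $C$.

\begin{lemma}\label{lem-avoid}
For all $k,j\ge0$ and $K\ge1$ there is a $K$-spread configuration with
$F(k,j)$ fans of $j$ segments each, such that for every good coloring and
every set $C$ of $k$ colors, some fan avoids $C$.
\end{lemma}

\begin{proof}
We use induction on $k$, and for fixed $k$ on $j$, for all $K$ at once. If
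$k=0$ or $j=0$, take one apex with a $K$-spread fan of $j$ segments.

Let $k,j\ge1$, and let $f$ and $N$ be as in \eqref{eq-F}. Let $S$ be a
configuration for $(k,j-1,K)$, let $K^*$ be given by Lemma~\ref{lem-gadget},
and let $S^*$ be a configuration for $(k-1,N,K^*)$. For each apex $p$ of
$S^*$, take the gadget of Lemma~\ref{lem-gadget} for the slopes of the fan
of $p$. Scale it by a small factor $\eps$ and move its origin to $p$.
Replace each half-line $r_v$ by the segment of the fan of $p$ with the same
slope, translated so that it starts where $r_v$ starts. We call this segment
$r_v$ as well. The point $p$ is no longer marked.

We check that this is a configuration when $\eps$ is small. Each segment of
$S^*$ has moved by $O(\eps)$, and the copies and marked points of the gadget
at $p$ lie within $O(\eps)$ of $p$. In particular, all marked points have
distinct $x$-coordinates. By (C1), the ray of $p$ has positive distance from
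all other apexes and fans of $S^*$. Also, the segments $r_v$ have fixed
lengths, so they extend to the right of all marked points of their gadget.
Hence the rays of these marked points meet exactly what they met in the
gadget. By (C2), the ray of a witness of $S^*$ either misses a given
segment, or crosses its interior strictly below the witness. Both situations
persist under small translations. Such a ray also misses the new copies,
since its $x$-coordinate differs from those of the apexes. So (C1) and (C2)
hold. The configuration is $K$-spread and has $N\cdot F(k-1,N)$ fans of $j$
segments.

Consider a good coloring and a set $C$ of $k$ colors, and call one of them
red. The coloring induces good colorings of $S^*$ and of all copies of $S$.
So some fan of $S^*$ avoids $C\setminus\{\text{red}\}$. Look at the gadget
of this fan. Suppose that for every word $w$ with $|w|<m$, one of
$r_{w1},\dots,r_{wf}$ is red. Descending from the root along red segments,
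we reach a word $\ell$ such that the ray of $q_\ell$ meets only red
segments, a contradiction. Hence, for some $w$, the set
$\{r_{w1},\dots,r_{wf}\}$ avoids $C$. Some fan of $S_w$ also avoids $C$. The
segment added to this fan is one of the $r_{wi}$, so the enlarged fan still
avoids $C$.
\end{proof}

To finish the lower bound we estimate $F$. Put $c=\alpha(3^m)$, and note
that $c\ge3$. We claim that
\begin{equation}\label{eq-size}
(3F(k,j))^m\le A_{k+c}(j+3).
\end{equation}
This is clear if $k=0$ or $j=0$. Otherwise put $i=k+c-1\ge c$. For $x\ge2$
we have $A_i(x+1)\ge2^{A_i(x)}\ge A_i(x)^2$, and therefore
$A_i(N+3)\ge 3^{m2^N}\ge(3N)^m$. By induction,
$F(k-1,N)^m\le A_i(N+3)$ and
$N+4\le mf^m+4\le(3f)^m\le A_{i+1}(j+2)$. Consequently,
\[
(3F(k,j))^m\le A_i(N+3)^2\le A_i(N+4)\le A_i(A_{i+1}(j+2))=A_{i+1}(j+3),
\]
which proves \eqref{eq-size}.

Now put $k=\alpha(n)-c-2$. We may assume that $k\ge0$. For $j=1$,
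Lemma~\ref{lem-avoid} gives a configuration with
$F(k,1)\le A_{k+c}(4)=A_{k+c+1}(3)<n$ segments. In a good coloring, no set
of $k$ colors accounts for all the segments. Every $m$-proper coloring is
good, so $\seg(n,m)\ge k+1=\alpha(n)-\alpha(3^m)-1$.

We turn to the upper bound. It is Smorodinsky's argument \cite{Smo07},
adapted to abstract $s$-crossing hypergraphs.

\begin{lemma}\label{lem-upper}
For all $s\ge1$ and $m\ge2$ we have $\chi_s(n,m)\le\lceil4\beta_s(n)\rceil$.
\end{lemma}

\begin{proof}
Write $\beta=\beta_s(n)$. For a nonempty set $U$ of vertices, let $G_U$ be
the graph on $U$ whose edges are the two-element sets $e\cap U$, where $e$
is a hyperedge. Suppose that $G_U$ has an edge. Split $U$ into $U_1$ and
$U_2$ so that at least half of the edges go between the parts, and let $M$
be the number of those that do. Choose a hyperedge for each of these $M$
edges, and list the edges in the order of their hyperedges. The sequence of
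their endpoints in $U_i$ has no alternation of length $s+2$, so it changes
its value at most $\lambda_s(|U_i|)-1$ times. Between consecutive edges at
least one endpoint changes. Thus
$M<\lambda_s(|U_1|)+\lambda_s(|U_2|)\le\beta|U|$. In all cases, therefore,
$G_U$ has a vertex $v$ of degree less than $4\beta$.

By induction on $|U|$, we color $U$ with $\lceil4\beta\rceil$ colors so that
no set $e\cap U$ of size at least $2$ is monochromatic. Color
$U\setminus\{v\}$ in this way, and give $v$ a color not used by its
neighbors in $G_U$. A set $e\cap U$ of size at least $2$ either has two
vertices other than $v$, or is an edge of $G_U$ at $v$. In both cases it
receives two colors.
\end{proof}

Since $\beta_3(n)\le2\alpha(n)+O(1)$, Theorem~\ref{thm-seg} follows.

\medskip
\noindent{\bf Remark:} The lower bound uses only rays that meet exactly $m$
segments. So for every $m\ge2$ there are $m$-uniform dual-$ABABA$-free
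hypergraphs of arbitrarily large chromatic number.

\section{Coloring Curves with Respect to Points}

For $s\ge4$ the function $\beta_s(n)$ grows at least exponentially in
$\alpha(n)$ (see \cite{SA95,Pet15}), so Theorem~\ref{thm-seg} and
Lemma~\ref{lem-upper} leave a large gap. We show that the upper bound is
close to the truth.

\begin{theorem}\label{thm-curves}
Fix $s\ge3$ and $m\ge2$, and write $\beta=\beta_s(n)$. Then, as
$n\to\infty$,
\[
\Omega\!\left(\frac{\beta}{\log^*\beta}\right)\le\chi_s(n,m)
\le\lceil4\beta\rceil .
\]
\end{theorem}

A \emph{block} is a nonempty list of distinct symbols. A
\emph{$(D,B)$-system} on a nonempty set $U$ of symbols is a sequence of at
most $|U|/B$ blocks, each having one of $D$ \emph{types}, such that every
symbol lies in exactly one block of each type, and the concatenation of the
blocks has no alternation of length $s+2$. The system is \emph{linear} if
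any two blocks share at most one symbol. Whenever we delete symbols, we also
drop the blocks that become empty.

We first extract a system from a long sequence, then make it linear, and
finally turn it into a hypergraph. The cutting into blocks in the first step
is standard; see \cite{SA95,Pet15}.

\begin{lemma}\label{lem-blocks}
Let $D,L$ be positive integers. If $\lambda_s(n)>3Dn\beta_s(L)$, then there
is a $(D,\,L/(3De^D))$-system on at most $n$ symbols.
\end{lemma}

\begin{proof}
The hypothesis implies $n>L$, so $M=\lceil2Dn/L\rceil\le3Dn/L$. Take a
sequence attaining $\lambda_s(n)$, and cut it from left to right into
maximal intervals with at most $L$ distinct symbols. Each interval has
length at most $\lambda_s(L)$, and $M\lambda_s(L)<\lambda_s(n)$. So there
are more than $M$ intervals, and each of the first $M$ has exactly $L$
distinct symbols. Keep only these $M$ intervals, and in each of them keep
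one occurrence of each symbol. We obtain $M$ blocks of total length at least
$2Dn$.

Divide the occurrences of each symbol into consecutive groups of $D$,
discarding fewer than $D$ of them. There are at least $n$ groups. Keep $n$
groups, and treat each as a new symbol. This creates no alternation of
length $s+2$. Now give each block an independent uniformly random type. The
$D$ blocks of a symbol get distinct types with probability
$D!/D^D\ge e^{-D}$. Fix an outcome in which this happens for at least
$ne^{-D}$ symbols, and delete the other symbols.
\end{proof}

\begin{lemma}\label{lem-linear}
Let $d\ge1$, let $D=sd$, and let $W\ge2D^3$ be an integer. If there is a
$(D,W^{4^D})$-system on $U$, then there is a linear $(d,W)$-system on a
subset of $U$.
\end{lemma}

\begin{proof}
We repeat the following step. Suppose that we have a $(D',z^4)$-system on
$u$ symbols, where $D'\le D$ and $z\ge W$ is an integer. Put $b=z^2$. Cut
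each block into as few consecutive blocks of size at most $b^2$ as possible.
There are now at most $u/b^2+Du/b^2\le2Du/b^2$ blocks. A \emph{cell} is the
intersection of two blocks of different types. It is \emph{large} if it has
at least $b$ symbols.

Suppose first that at least $u/2$ symbols lie in large cells. Then, for some
two types $i,j$, at least $u/D^2$ symbols lie in large cells of these types.
View these cells as the edges of a bipartite graph on the blocks of types
$i$ and $j$. Its maximum degree is at most $b$, so it is a union of $b$
matchings. The cells of one matching contain at least $u/(D^2b)$ symbols.
Keep only these symbols. Two of them share a block of type $i$ if and only
if they share a block of type $j$. Delete the blocks of type $j$. We say
that $i$ now \emph{represents} also all the types that $j$ represented,
where initially each type represents itself.

Otherwise, at least $u/2$ symbols lie in no large cell. Each of them shares
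a cell with at most $\binom D2(b-1)$ other symbols. So we can greedily
select at least $u/(D^2b)$ of them with no two in a common cell. Keep only
these symbols and stop. The system is now linear.

In both cases the ratio of the number of symbols to the number of blocks is
at least $b/(2D^3)\ge z$. The first case removes a type, so we stop after at
most $D$ steps, with a ratio of at least $W$.

Since $W>1$, each surviving type has a block with two symbols. If this type
represents $r$ types, then the two symbols shared $r$ blocks of the original
system. They formed an alternation of length at least $r+1$ there, and so
$r\le s$. Hence at least $D/s=d$ types survive, and we keep $d$ of them.
\end{proof}

The last step stretches the occurrences of some symbols into intervals. The
symbols are chosen at random in several rounds, each much denser than the
earlier ones. This lets us take a union bound over all colorings of the
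earlier rounds, as in the two-round exposure of R\"odl and Ruci\'nski
\cite{RR95}. P\'alv\"olgyi \cite{Pal26} recently used sampling at several
scales, with a union bound over colorings, to derive small $\eps$-nets from
hereditary $2$-colorability.

\begin{lemma}\label{lem-runs}
Let $d\ge1$ and $T=dm$. Put $\mu_0=1$, $\mu_t=(\mu_{t-1}/(8d))^4$ and
$q=1/\mu_T$. If there is a linear $(d,q^{T+1})$-system on $n$ symbols, then
$\chi_s(n,m)>d$.
\end{lemma}

\begin{proof}
We use $1,\dots,d$ both as types and as colors. For $0\le t\le T$ put
$w_t=q^{T+1-t}$. Note that $n\ge w_0$, and that all $w_t$ and $1/\mu_t$ are
powers of $8d$. Cut each block into consecutive \emph{$t$-pieces} of length
$w_t$, the last one possibly shorter. There are at most
$n/w_t+n/w_0\le2n/w_t$ such pieces of each type. Let $R_t(u,i)$ be the set
of symbols that come after $u$ in its $t$-piece of type $i$.

We will choose disjoint sets $X_1,\dots,X_T$ of symbols. Write
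$V_t=X_1\cup\dots\cup X_t$ and
\[
E_t(v,i)=\bigcup_{r=1}^t\{u\in X_r:\ v\in R_r(u,i)\}.
\]
Our hypergraph has vertex set $V_T$, and its hyperedges are the sets
$E_T(v,i)$.

We first check that it is $s$-crossing for any choice of the $X_t$. Place
$E_T(v,i)$ at the occurrence of $v$ in its block of type $i$. This orders
the hyperedges; if a set appears several times, keep one appearance. A
vertex $a$ belongs only to hyperedges placed in blocks that contain $a$.
Within such a block, the positions whose hyperedges contain $a$ form an
interval that starts immediately after $a$. So if $a$ precedes $b$ in a
block, a position whose hyperedge contains $b$ but not $a$ lies beyond the
interval of $a$. It follows that a sequence of hyperedges alternating for
two vertices has at most two members in each block, and two such members
come in the same order as the corresponding symbols. Such a sequence thus
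yields an alternation of the same length in the system, and its length is at
most $s+1$.

For a $d$-coloring $\phi$ of $V_t$, let $Y_t(\phi)$ be the set of symbols
$v\notin V_t$ such that, for every $i$, all members of $E_t(v,i)$ have color
$i$, and $\sum_i|E_t(v,i)|=t$. We choose the sets $X_t$ so that
\begin{equation}\label{eq-inv}
|V_t|\le n/w_t\qquad\text{and}\qquad |Y_t(\phi)|\ge\mu_tn\ \text{ for every }
\phi .
\end{equation}
This will prove the lemma. Indeed, if $v\in Y_T(\phi)$, then one of the $d$
monochromatic hyperedges $E_T(v,i)$ has at least $T/d=m$ vertices.

For $t=0$ we have $V_0=\emptyset$, and \eqref{eq-inv} holds. Let $t\ge1$,
and put
\[
\mu=\mu_{t-1},\qquad w=w_t,\qquad \eps=\frac{\mu^2}{128d^3},\qquad
p=\frac\eps w .
\]
For a coloring $\psi$ of $V_{t-1}$, call $u\in Y_{t-1}(\psi)$ \emph{rich} if
for every $i$ the set $R_t(u,i)$ contains at least $\mu w/(4d)$ members of
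$Y_{t-1}(\psi)$. This threshold is an integer. A member of $Y_{t-1}(\psi)$
that is not rich is among the last $\mu w/(4d)$ members of $Y_{t-1}(\psi)$
in some $t$-piece. There are at most $d\cdot(2n/w)\cdot\mu w/(4d)=\mu n/2$
such symbols, so at least $\mu n/2$ symbols are rich.

Put each symbol outside $V_{t-1}$ into $X_t$ independently with probability
$p$. A \emph{collision} is a triple $(v,u,u')$ in which $u,u'$ are distinct
members of $X_t$, each lying in a common $t$-piece with $v$. Here $v$ itself
may be one of $u,u'$. Consider the following three events.
\begin{itemize}
\item[(a)] $|X_t|\le4pn$.
\item[(b)] There are at most $4d^2\eps^2n=\mu_tn$ collisions.
\item[(c)] For every $\psi$, the set $X_t$ contains at least $p\mu n/4$ rich
symbols.
\end{itemize}
The expected number of collisions is at most $n(dwp)^2=d^2\eps^2n$. By
Markov's inequality, each of (a) and (b) fails with probability at most
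$1/4$. For a fixed $\psi$, Chernoff's inequality shows that (c) fails with
probability at most $\exp(-p\mu n/16)$. Since
$q\ge1/\mu_t\ge2048d^4/\mu^3$, we have
\[
\frac{p\mu n}{16}=\frac{\mu^3n}{2048d^3w}\ge\frac{dn}{qw}
=\frac{dn}{w_{t-1}} .
\]
There are at most $d^{\,n/w_{t-1}}$ colorings $\psi$, so (c) fails with
probability at most $\exp((\ln d-d)n/w_{t-1})\le1/e$. We may therefore fix
$X_t$ so that all three events hold. By (a),
$|V_t|\le(1/q+4\eps)n/w\le n/w$.

Let $\phi$ be a coloring of $V_t$, and let $\psi$ be its restriction to
$V_{t-1}$. Consider the pairs $(u,v)$ in which $u\in X_t$ is rich and
$v\in R_t(u,\phi(u))\cap Y_{t-1}(\psi)$. By (c), their number is at least
\[
\frac{p\mu n}{4}\cdot\frac{\mu w}{4d}=2\mu_tn .
\]
By (b), for at least $\mu_tn$ of these pairs, $u$ is the only member of
$X_t$ that lies in a common $t$-piece with $v$. These pairs have distinct
symbols $v$, none of which is in $X_t$. By linearity, $u$ and $v$ share only
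their block of type $\phi(u)$. Hence
$E_t(v,\phi(u))=E_{t-1}(v,\phi(u))\cup\{u\}$, while $E_t(v,i)=E_{t-1}(v,i)$
for $i\ne\phi(u)$. Thus $v\in Y_t(\phi)$, and \eqref{eq-inv} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-curves}]
The upper bound is Lemma~\ref{lem-upper}. For the lower bound, let $d\ge2$,
take $T$ and $q$ from Lemma~\ref{lem-runs}, and put
\[
D=sd,\qquad W=\max\{q^{T+1},2D^3\},\qquad
L=\bigl\lceil3De^DW^{4^D}\bigr\rceil .
\]
Suppose that $\beta>3D\beta_s(L)$. Choose $n'\le n$ with
$\lambda_s(n')=\beta n'$. Applying Lemmas~\ref{lem-blocks}, \ref{lem-linear}
and \ref{lem-runs} in turn, starting with $n'$, gives $\chi_s(n,m)>d$.

Since $q\le(8d)^{4^{T+1}}$, we have $\log\log L=O(d)$. By Szemer\'edi's
bound, $3D\beta_s(L)\le Cd\log^*d$ for some $C=C(s,m)\ge1$. So we may take
$d=\lfloor\beta/(2C\log^*\beta)\rfloor$. This is at least $2$ for large $n$,
because $\beta\ge\beta_3(n)\to\infty$.
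\end{proof}

\noindent{\bf Remark:} The factor $\log^*\beta$ is lost only in
Lemma~\ref{lem-blocks}. We do not know whether
$\chi_s(n,m)=\Theta(\beta_s(n))$ for all $s$. For $s=3$, the leading
constant remains to be determined.

\section{Slightly Rotated Polygons}

Let $Q$ be a convex polygon and let $\theta>0$. A \emph{$\theta$-copy} of
$Q$ is a homothet of $Q$ rotated by an angle of absolute value less than
$\theta$. The construction for segments gives the following.

\begin{theorem}\label{thm-polygons}
For all $Q$, $\theta>0$, $m\ge2$ and $n\ge1$, there is a family of at most
$n$ $\theta$-copies of $Q$ with the following property. In every coloring of
the family with fewer than $\alpha(n)-\alpha(3^m)-1$ colors, some point is
covered by exactly $m$ copies, all of the same color.
\end{theorem}

\begin{proof}
Choose coordinates so that $Q$ has a horizontal bottom side. Take the
configuration used for the lower bound in Theorem~\ref{thm-seg}, and flatten
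it by the map $(x,y)\mapsto(x,\eps y)$. Above each segment, erect the
rotated homothet of $Q$ that has this segment as its bottom side. For small
$\eps$ these are $\theta$-copies. It suffices to show that, for small
$\eps$, a witness lies in a copy if and only if its ray meets the
corresponding segment.

Fix a witness with $x$-coordinate $x$ and a segment with $x$-range $J$. As
$\eps\to0$, the witness tends to $(x,0)$, and the copy tends to a homothet
of $Q$ that meets the $x$-axis exactly in $J$. If $x\notin J$, the witness
is eventually outside the copy. If $x\in J$ and the witness is below the
segment, it is outside the copy as well. In the remaining case the witness
is above the segment, and by (C2) the point $x$ is interior to $J$. Then
$(x,0)$ lies strictly on the inner side of every other side of the limit
polygon, so the witness is eventually inside the copy. There are finitely
many pairs to consider, so one value of $\eps$ works for all of them.
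\end{proof}

When $Q$ is a triangle, its copies are fat, and the union of $n$ of them has
complexity $O(n\log^*n)$ \cite{ABES14}. By \cite{Smo07}, $O(\log^*n)$ colors
then suffice. So for triangles the number of colors needed lies between
$\Omega(\alpha(n))$ and $O(\log^*n)$.

\end{document}
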